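# A short proof of the criterion for supercritical WKB expansions of scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheverry, Harb and Junca characterized the background states of a multidimensional scalar conservation law that carry complete WKB expansions of amplitude $\varepsilon$ and frequency $\varepsilon^{-p}$. We give a short proof based on the straightness of characteristics. The whole expansion is the Taylor series of the solution of one scalar fixed-point equation. Conversely, all the compatibility conditions follow at once, because a characteristic cannot cross a full period of the wave. We also reprove their cancellation theorem by comparison with plane waves, improving an $o(\varepsilon)$ error in $L^1$ to a rate in $L^\infty$.

## 1. Introduction

### Setting

Let $F\in C^\infty(\mathbb R;\mathbb R^d)$, $a=F'$ and $\mathbb T=\mathbb R/\mathbb Z$, and let $p\ge2$ be an integer. For $0<\varepsilon\le1$ consider

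$$\partial_tu+\operatorname{div}F(u)=0, \tag{1}$$

$$u(0,x)=u_0^\varepsilon(x):=\underline u_0(x)+\varepsilon U_0\big(x,\phi_0(x)/\varepsilon^p\big). \tag{2}$$

Here $\underline u_0\in C_b^\infty(\mathbb R^d)$, $U_0\in C_b^\infty(\mathbb R^d\times\mathbb T)$ and $\phi_0\in C^\infty(\mathbb R^d)$. Put $M=\sup_\varepsilon\|u_0^\varepsilon\|_\infty$ and $L=\max_{[-M,M]}|a|$. We work on the truncated cone

$$\Omega=\{(t,x):\ 0\le t\le T,\ |x|\le\rho-Lt\},\qquad LT\le\rho,$$

with time sections $\Omega_t$. The time $T>0$ is such that the solution $\underline u$ of (1) with datum $\underline u_0$ is smooth on $\Omega$. Smoothness is understood up to the boundary, and $\nabla=\nabla_x$.

Let $\phi$ solve the eikonal equation $\partial_t\phi+a(\underline u)\cdot\nabla\phi=0$ with datum $\phi_0$. By the method of characteristics,

$$\underline u(t,x)=\underline u_0(y),\qquad \phi(t,x)=\phi_0(y),\qquad y=x-t\,a(\underline u(t,x))\in\Omega_0. \tag{3}$$

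We use the terminology of [CHJ]. An arbitrary phase $\phi\in C^\infty(\Omega)$ is *non-trivial* if $\nabla\phi$ never vanishes. It is *compatible* if

$$a^{(k)}(\underline u)\cdot\nabla\phi=0\quad\text{on }\Omega,\qquad 1\le k\le p-1.$$

A profile $U\in C^\infty(\Omega\times\mathbb T)$ is *non-trivial* if $U(t,x,\cdot)$ is non-constant for every $(t,x)\in\Omega$.

Let $L_k=a^{(k)}(\underline u_0)\cdot\nabla$. Let $\mathcal A_p(x)\subset\mathbb R^d$ be the space of values at $x$ of the Lie algebra generated by $L_1,\dots,L_{p-1}$.

**Theorem 1** ([CHJ, Theorem 2.9]). *Assume that $\dim\mathcal A_p(x)$ has a constant value $N_p$ near $x=0$. The following are equivalent.*

(i) *$N_p<d$.*

(ii) *There are $\rho,T>0$, a non-trivial compatible phase $\phi$, and smooth profiles $U^1,U^2,\dots$ with $U^1$ non-trivial, such that for every $K\ge1$ equation (1) has solutions on $\Omega$ of the form*

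$$u^\varepsilon=\underline u+\sum_{k=1}^K\varepsilon^kU^k\big(t,x,\phi/\varepsilon^p\big)+\varepsilon^{K+1}r^\varepsilon,\qquad \|r^\varepsilon\|_{L^\infty}+\|\varepsilon^p\nabla_{t,x}r^\varepsilon\|_{L^\infty}\le C_K. \tag{4}$$

*Moreover, (ii) implies (i) even if the word "compatible" is omitted.*

### Previous results

For $p=1$ this is weakly nonlinear geometric optics; see DiPerna and Majda [DM]. Chen, Junca and Rascle [CJR] studied higher frequencies near a constant state, for entropy solutions. Junca [J] constructed smooth supercritical waves for a constant state and a linear phase. Theorem 1 is due to Cheverry, Harb and Junca [CHJ], and to my knowledge theirs is the only previous proof.

That proof propagates the compatibility conditions and the rank of the Lie algebra along the background flow. It then derives and solves a hierarchy of profile equations, and compares the truncated series with the solution of an exact profile equation through a $W^{1,\infty}$ stability estimate. The converse uses an Oleinik-type bound on $\operatorname{div}a(u^\varepsilon)$, an expansion with at least $p$ terms, and an induction on the compatibility conditions.

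The paper [CHJ] also proves that the oscillations cancel, up to $o(\varepsilon)$ in $L^1$, when $L_1\phi_0$ does not vanish. That argument relies on earlier theorems justifying geometric optics for $BV$ profiles after shocks form.

### What is new

We deduce Theorem 1 from two propositions. Each is stronger than the corresponding step in [CHJ].

**Proposition A.** *Suppose $L_k\phi_0=0$ on $\Omega_0$ for $1\le k\le p-1$. Then the phase $\phi$ in (3) is compatible. For small $T$ there is $W\in C^\infty(\Omega\times\mathbb T\times[0,1])$ such that*

$$u^\varepsilon=\underline u+\varepsilon W\big(t,x,\phi/\varepsilon^p,\varepsilon\big) \tag{5}$$

*solves (1)–(2) on $\Omega$ for every $\varepsilon\in(0,1]$. If $\nabla\phi_0(y)\ne0$ and $U_0(y,\cdot)$ is non-constant for all $y\in\Omega_0$, then $\phi$ and $W|_{\varepsilon=0}$ are non-trivial.*

**Proposition B.** *Let $\phi$ be any non-trivial phase and $U$ any non-trivial profile. Suppose that $u^\varepsilon$ are Lipschitz solutions of (1) on $\Omega$, with arbitrary Lipschitz constants, and that*

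$$u^\varepsilon=\underline u+\varepsilon U\big(t,x,\phi/\varepsilon^p\big)+o(\varepsilon)\quad\text{uniformly on }\Omega. \tag{6}$$

*Then $\phi$ solves the eikonal equation and is compatible.*

Since $W$ is smooth up to $\varepsilon=0$, expansion (4) is Taylor's formula, with $T$ independent of $K$. Proposition B needs only one term of the expansion and no uniform derivative bound. The proof of Theorem 1, in Sections 2–5, therefore needs no profile equation, stability estimate, propagation of rank, or induction.

Sections 6 and 7 recover the other three main theorems of [CHJ], with a stronger cancellation estimate.

Several ingredients are borrowed. An exact $\varepsilon$-dependent profile is used in [J] and [CHJ], where it is obtained by solving a PDE. Oscillating solutions are built directly from straight characteristics, in one dimension, in [CJ]. From [CHJ] we keep the use of Frobenius' theorem, the sampling of the fast variable along a sequence of $\varepsilon$, and the idea of applying Oleinik's estimate in an initial layer.

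## 2. Characteristics

We recall two classical facts.

**Lemma 2.**

(a) *Let $u$ and $u_0$ be $C^1$ functions with $u=u_0(x-ta(u))$. Then $u$ solves (1), and $J:=1+t\,a'(u)\cdot\nabla u_0(x-ta(u))$ never vanishes.*

(b) *A Lipschitz solution $u$ of (1) on an open set is constant on every segment $\tau\mapsto z+\tau\,(1,a(u(z)))$ that starts at $z$ and stays in the set.*

*Proof.* (a) Differentiation gives $J\nabla u=\nabla u_0$ and $J\partial_tu=-a(u)\cdot\nabla u_0$, with $\nabla u_0$ evaluated at $x-ta(u)$. If $J=0$, then $\nabla u_0=0$, which gives $J=1$, a contradiction. Dividing by $J$ gives (1).

(b) Mollify $u$ in space-time, $u_h=u*\chi_h$. Then

$$(\partial_t+a(u)\cdot\nabla)u_h(z)=\int\big[a(u(z))-a(u(z'))\big]\cdot\nabla u(z')\,\chi_h(z-z')\,dz'=O(h).$$

Letting $h\to0$, we see that $u$ is constant on the integral curves of the Lipschitz field $(1,a(u))$. These curves are therefore straight. ∎

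## 3. Proof of Proposition A

We solve $u=u_0^\varepsilon(x-ta(u))$ directly. The characteristic that reaches $(t,x)$ with the value $\underline u(t,x)+s$ starts at

$$Y=Y(t,x,s):=x-t\,a\big(\underline u(t,x)+s\big).$$

**Step 1: changing the value by $s$ changes the initial phase by $O(s^p)$.** Fix $(t,x)$ in the interior of $\Omega$, so that $Y\in\Omega_0$ for small $s$. By (3), $h:=\underline u+s-\underline u_0(Y)$ is $O(|s|)$. Expanding $a'$ about $\underline u_0(Y)$ gives

$$\partial_s\big[\phi_0(Y)\big]=-t\,a'(\underline u+s)\cdot\nabla\phi_0(Y)=-t\sum_{k=1}^{p-1}\frac{h^{k-1}}{(k-1)!}(L_k\phi_0)(Y)+O(|s|^{p-1}).$$

The sum is zero by hypothesis. So the $s$-derivatives of $\phi_0(Y)$ of orders $1,\dots,p-1$ vanish at $s=0$, and by continuity this holds on all of $\Omega$. Taylor's formula with integral remainder now gives

$$\underline u_0(Y)=\underline u+s\,G(t,x,s),\qquad \phi_0(Y)=\phi+s^pH(t,x,s), \tag{7}$$

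with $G$ and $H$ smooth on $\Omega\times\mathbb R$. Both vanish at $t=0$, where $Y=x$.

**Step 2: a scalar fixed point.** Put $u=\underline u+\varepsilon w$ and $\theta=\phi/\varepsilon^p$. By (7) with $s=\varepsilon w$, the equation $u=u_0^\varepsilon(x-ta(u))$ is equivalent to

$$w=w\,G(t,x,\varepsilon w)+U_0\Big(Y(t,x,\varepsilon w),\ \theta+w^pH(t,x,\varepsilon w)\Big). \tag{8}$$

No negative power of $\varepsilon$ remains. Regard $(t,x,\theta,\varepsilon)$ as independent parameters in the compact set $\Omega\times\mathbb T\times[0,1]$, and let $m=1+\sup|U_0|$.

At $t=0$ the right side of (8) equals $U_0(x,\theta)$ for all $w$. So for small $T$ it maps $[-m,m]$ into $(-m,m)$, with $w$-derivative at most $1/2$ in absolute value. It has a unique fixed point $W(t,x,\theta,\varepsilon)$ in this interval, and $W$ is smooth by the implicit function theorem. By Lemma 2(a), the function (5) solves (1)–(2).

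**Step 3: compatibility and non-triviality.** Differentiating (3) gives

$$\nabla\phi(t,x)=\nabla\phi_0(y)-t\,(L_1\phi_0)(y)\,\nabla\underline u(t,x)=\nabla\phi_0(y).$$

Since also $\underline u(t,x)=\underline u_0(y)$, the phase $\phi$ is compatible. It is non-trivial if $\nabla\phi_0$ never vanishes on $\Omega_0$.

Finally, suppose $W(t,x,\cdot,0)$ is a constant $w$. Then (8) at $\varepsilon=0$ says that a translate of $U_0(y,\cdot)$ is constant. This proves the last assertion. ∎

The proof is unchanged if $U_0$ depends smoothly on $\varepsilon\in[0,1]$. It therefore also covers data $\underline u_0+\sum_{k=1}^K\varepsilon^kU_0^k(x,\phi_0/\varepsilon^p)$.

## 4. Proof of Proposition B

Fix an interior point $z=(t,x)$ of $\Omega$ with $\phi(z)\neq0$. Such points are dense because $\nabla\phi\ne0$, so it suffices to prove the conclusions at $z$.

Choose $\theta_0$ with $w_0:=U(z,\theta_0)\neq0$, and $\theta_1$ with $U(z,\theta_1)\ne w_0$. Let $\varepsilon\to0$ along a sequence on which $\phi(z)/\varepsilon^p\equiv\theta_0\pmod 1$. By (6),

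$$s_\varepsilon:=u^\varepsilon(z)-\underline u(z)=\varepsilon\,(w_0+o(1)).$$

Consider the segments

$$\gamma_s(\tau)=z+\tau\,\big(1,a(\underline u(z)+s)\big),\qquad 0\le\tau\le\delta,\quad |s|\le1,$$

where $\delta>0$ is small enough that they lie in the interior of $\Omega$. By Lemma 2(b), $u^\varepsilon$ is constant on $\gamma_{s_\varepsilon}$ and $\underline u$ is constant on $\gamma_0$. Hence

$$(u^\varepsilon-\underline u)(\gamma_{s_\varepsilon}(\tau))=s_\varepsilon+\underline u(\gamma_0(\tau))-\underline u(\gamma_{s_\varepsilon}(\tau))=s_\varepsilon+O(\tau\varepsilon).$$

Divide by $\varepsilon$, and use (6) and the Lipschitz continuity of $U$. Uniformly in $\tau$,

$$U\big(z,\phi(\gamma_{s_\varepsilon}(\tau))/\varepsilon^p\big)=w_0+O(\tau)+o(1).$$

Decrease $\delta$, independently of $\varepsilon$, so that for small $\varepsilon$ the right side never equals $U(z,\theta_1)$. The continuous function $\tau\mapsto\phi(\gamma_{s_\varepsilon}(\tau))/\varepsilon^p$ then avoids $\theta_1+\mathbb Z$, so it stays in an interval of length one. Thus the smooth function $D(\tau,s)=\phi(\gamma_s(\tau))-\phi(z)$ satisfies

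$$|D(\tau,s_\varepsilon)|\le\varepsilon^p\le C|s_\varepsilon|^p,\qquad 0\le\tau\le\delta.$$

Since $0\neq s_\varepsilon\to0$, Taylor's formula forces $\partial_s^kD(\tau,0)=0$ for $0\le k\le p-1$ and $0\le\tau\le\delta$. Differentiate these identities in $\tau$ at $\tau=0$, noting that

$$\partial_\tau D(0,s)=\partial_t\phi(z)+a(\underline u(z)+s)\cdot\nabla\phi(z).$$

The case $k=0$ is the eikonal equation. The cases $1\le k\le p-1$ are the compatibility conditions. ∎

## 5. Proof of Theorem 1

**(ii) ⇒ (i).** We do not assume that $\phi$ is compatible. Expansion (4) with $K=1$ satisfies the hypotheses of Proposition B. Hence $\phi_0=\phi(0,\cdot)$ is annihilated by $L_1,\dots,L_{p-1}$, and so by all their brackets. Thus $\mathcal A_p(0)$ is orthogonal to $\nabla\phi_0(0)\neq0$, and $N_p<d$.

**(i) ⇒ (ii).** Frobenius' theorem says that a smooth involutive distribution of constant rank $N$ is spanned by $\partial_1,\dots,\partial_N$ in suitable local coordinates. Apply it to $\mathcal A_p$, which is involutive by definition. Let $\phi_0$ be the last coordinate, multiplied by a cutoff equal to $1$ near the origin. Since $N_p<d$, for small $\rho$ we have $\nabla\phi_0\ne0$ and $L_1\phi_0=\dots=L_{p-1}\phi_0=0$ on $\Omega_0$.

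Apply Proposition A with $U_0=\sin2\pi\theta$. Taylor's formula in $\varepsilon$ gives

$$W=\sum_{k=1}^K\varepsilon^{k-1}U^k+\varepsilon^KR_K,\qquad U^k=\frac{\partial_\varepsilon^{k-1}W|_{\varepsilon=0}}{(k-1)!}, \tag{9}$$

where $R_K$ is smooth on the compact set $\Omega\times\mathbb T\times[0,1]$. Set $r^\varepsilon=R_K(t,x,\phi/\varepsilon^p,\varepsilon)$. By the chain rule, $\varepsilon^{p|\alpha|}\partial_{t,x}^\alpha r^\varepsilon$ is uniformly bounded for every multi-index $\alpha$. In particular, (4) holds. ∎

## 6. The equation of the principal profile

For any data as in Proposition A, formula (9) gives

$$u^\varepsilon=\underline u+\varepsilon U^1(t,x,\phi/\varepsilon^p)+O(\varepsilon^2)\quad\text{uniformly on }\Omega.$$

To identify $U^1$, insert (5) into (1) and divide by $\varepsilon$:

$$\partial_tW+a(\underline u+\varepsilon W)\cdot\nabla W+\big[a(\underline u+\varepsilon W)-a(\underline u)\big]\cdot\Big(\frac{\nabla\underline u}{\varepsilon}+\frac{\nabla\phi}{\varepsilon^p}\,\partial_\theta W\Big)=0.$$

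This holds for every $\theta$, because adding a constant to $\phi_0$ does not change (8). Let $\varepsilon\to0$ and use compatibility to get

$$\partial_tU^1+\operatorname{div}\big(a(\underline u)U^1\big)+\frac{a^{(p)}(\underline u)\cdot\nabla\phi}{(p+1)!}\,\partial_\theta\big((U^1)^{p+1}\big)=0,\qquad U^1|_{t=0}=U_0.$$

Smooth solutions of this problem are unique by the method of characteristics. For $p=2$ we have thus proved [CHJ, Theorem 2.2].

## 7. Cancellation

In this section $T$ is any time for which $\underline u$ is smooth on $\Omega$, and $u^\varepsilon$ is the entropy solution of (1)–(2). Let $\overline U$ solve

$$\partial_t\overline U+\operatorname{div}\big(a(\underline u)\overline U\big)=0,\qquad \overline U(0,x)=\overline U_0(x):=\int_0^1U_0(x,\theta)\,d\theta. \tag{10}$$

Put $\eta=\varepsilon^{3/2}$ if $p=2$ and $\eta=\varepsilon^2$ if $p\ge3$, and let $t_\varepsilon=\varepsilon^p/\eta$. In both cases

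$$t_\varepsilon\to0,\qquad \varepsilon^2\le\eta=o(\varepsilon),\qquad \varepsilon t_\varepsilon\le\min(\eta,\varepsilon^{p-1}). \tag{11}$$

**Theorem 3.** *Suppose $L_1\phi_0$ vanishes nowhere on $\Omega_0$. Then for small $\varepsilon$,*

$$\|u^\varepsilon-\underline u-\varepsilon\overline U\|_{L^\infty(\Omega_t)}\le C\eta,\qquad t_\varepsilon\le t\le T.$$

*For $0\le t\le t_\varepsilon$ the same norm is $O(\varepsilon)$.*

This implies [CHJ, Theorems 2.4 and 2.10], which give an error $o(\varepsilon)$ in $L^1$. Their fixed-time statement must be read for $t>0$, since at $t=0$ the error is $\varepsilon(U_0-\overline U_0)$.

We use two classical facts. Inequalities between entropy solutions hold almost everywhere in $x$, at each time.

**(K) Local comparison** ([K]; [D, §6.2]). *Let $u,v$ be bounded entropy solutions on the cone $\{t_0\le t\le t_1,\ |x-y-tb|\le R-\lambda t\}$. Suppose their values lie in an interval on which $|a-b|\le\lambda$. If $u\le v$ on the base, then $u\le v$ on the cone.*

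The usual statement has $b=0$. The general case follows from the change of variable $x\mapsto x-tb$, which replaces $F(u)$ by $F(u)-bu$.

**(O) Periodic decay** ([O]). *Let $q$ be a bounded $\ell$-periodic entropy solution of $\partial_tq+\partial_\sigma f(q)=0$. Suppose $|f''|\ge\kappa>0$ on an interval containing its values. Then $q(t,\cdot)$ differs from the mean of its datum by at most $\ell/(\kappa t)$.*

Indeed, the mean is conserved, and Oleinik's inequality $\operatorname{sgn}(f'')\,\partial_\sigma q\le1/(\kappa t)$ bounds the oscillation of $q(t,\cdot)$ by $\ell/(\kappa t)$.

*Proof of Theorem 3.*

**Step 1: smooth barriers.** Consider the equation

$$v=(\underline u_0+\varepsilon\overline U_0)\big(x-ta(v)\big)+s. \tag{12}$$

At $\varepsilon=s=0$ it is solved by $\underline u$ on $\Omega$. The corresponding factor $J$ of Lemma 2(a) is positive, since it never vanishes and equals $1$ at $t=0$.

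By the implicit function theorem and compactness, (12) has a solution $v_s$ on a fixed neighbourhood of $\Omega$ for small $(\varepsilon,s)$. This solution is smooth in $(t,x,\varepsilon,s)$ and satisfies $\partial_sv_s\ge c_0>0$. Each $v_s$ solves (1). Differentiating (1) in $\varepsilon$ shows that $\partial_\varepsilon v_0|_{\varepsilon=0}$ solves (10), so

$$v_s=\underline u+\varepsilon\overline U+O(\varepsilon^2+|s|)\quad\text{on }\Omega. \tag{13}$$

Define the enlarged cones

$$\Omega^\delta=\{0\le t\le T,\ |x|\le\rho-Lt+\delta(1+T-t)\}.$$

Fix $\delta,\kappa>0$ so that the $v_s$ are defined near $\Omega^{2\delta}$ and $|L_1\phi_0|\ge2\kappa$ on its base. For small $(\varepsilon,s)$, the values of $u^\varepsilon$ and $v_s$ lie in an interval on which $|a|\le L+\delta$. So (K) applies in $\Omega^\delta$ and in $\Omega^{2\delta}$.

Let $\mu=2\sup|U_0|$. Comparing the data gives $v_{-\mu\varepsilon}\le u^\varepsilon\le v_{\mu\varepsilon}$, hence

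$$u^\varepsilon=v_0+O(\varepsilon)\quad\text{on }\Omega^{2\delta}. \tag{14}$$

Together with (13), this proves the last assertion of the theorem.

**Step 2: plane-wave barriers up to time $t_\varepsilon$.** Take $(t_\varepsilon,x_*)\in\Omega^\delta$. All constants below are independent of $x_*$ and $\varepsilon$. Put

$$c=v_0(t_\varepsilon,x_*),\qquad y=x_*-t_\varepsilon a(c),$$

so that $c=\underline u_0(y)+\varepsilon\overline U_0(y)$ by (12). The segment from $(0,y)$ to $(t_\varepsilon,x_*)$ lies in $\Omega^\delta$, and $v_0=c$ on it.

By (14), there is a constant $A\ge\mu+1$ such that $u^\varepsilon$ takes values in $I=[c-A\varepsilon,c+A\varepsilon]$ within spatial distance $\varepsilon$ of this segment. Choose $\Lambda>0$ with $|a-a(c)|\le\Lambda\varepsilon$ on $I$. Since $t_\varepsilon\to0$, the narrow cone

$$\mathcal C=\{0\le t\le t_\varepsilon,\ |x-y-ta(c)|\le\Lambda\varepsilon(2t_\varepsilon-t)\}$$

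lies within that distance of the segment for small $\varepsilon$.

Let $\psi(x)=\phi_0(y)+\nabla\phi_0(y)\cdot(x-y)$. On the base of $\mathcal C$, Taylor's formula and (11) give

$$\big|u_0^\varepsilon(x)-\underline u_0(y)-\varepsilon U_0(y,\psi(x)/\varepsilon^p)\big|\le C\big(|x-y|+\varepsilon^{1-p}|x-y|^2\big)\le B\eta$$

for some constant $B$. Let $q^\pm(t,\sigma)$ be the one-dimensional entropy solutions with flux $f=\nabla\phi_0(y)\cdot F$ and data

$$\underline u_0(y)+\varepsilon U_0(y,\sigma/\varepsilon^p)\pm B\eta.$$

They have period $\varepsilon^p$ and means $c\pm B\eta$. Once $B\eta\le\varepsilon$, their values lie in $I$ by the maximum principle. On $I$ we have $f''=L_1\phi_0(y)+O(\varepsilon)$, so $|f''|\ge\kappa$ for small $\varepsilon$.

Because $\psi$ is affine, the plane waves $q^\pm(t,\psi(x))$ are entropy solutions of (1). By (K),

$$q^-(t,\psi(x))\le u^\varepsilon(t,x)\le q^+(t,\psi(x))\quad\text{on }\mathcal C.$$

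The top of $\mathcal C$ is a ball centred at $x_*$. On it, (O) gives

$$|u^\varepsilon-c|\le B\eta+\frac{\varepsilon^p}{\kappa t_\varepsilon}=O(\eta).$$

On the same ball $v_0=c+O(\varepsilon t_\varepsilon)=c+O(\eta)$. Since $x_*$ was arbitrary, $u^\varepsilon=v_0+O(\eta)$ on the whole section of $\Omega^\delta$ at time $t_\varepsilon$.

**Step 3: later times.** Since $\partial_sv_s\ge c_0$, there is a constant $C'$ such that

$$v_{-C'\eta}\le u^\varepsilon\le v_{C'\eta}$$

on that section. By (K), these inequalities persist in $\Omega^\delta$ up to time $T$. The theorem follows from (13) and $\varepsilon^2\le\eta$. ∎
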